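\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title[Fundamental groups and complete degenerations]{On fundamental groups of surfaces possessing complete degenerations in $\mathbb P^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If an irreducible surface with ordinary singularities in $\PP^3$ degenerates into a plane arrangement in general position, then the fundamental group of its normalization is trivial, $\ZZ/2$, $(\ZZ/2)^2$ or $\ZZ^2$. All four groups occur. We also find the optimal asymptotic bound $15/2$ for the slope $K^2/\chi$ of such surfaces, and answer questions of V.S.~Kulikov and Vik.S.~Kulikov.
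\end{abstract}

\maketitle

\section*{Introduction.}

By the theorem of Severi and Harris \cite{H}, a nodal plane curve can be moved, through curves with the same number of nodes, to a union of lines in general position. Thus a smooth curve of any genus has a plane model which degenerates into lines. In dimension two, as we shall see, the analogous property leaves only four possibilities for the fundamental group.

A surface $Y\subset\PP^3$ has {\it ordinary singularities} if each of its singular points is locally of the form $xy=0$, $xyz=0$ or $x^2=y^2z$. Its normalization $X$ is then smooth, and we call $Y$ a {\it model} of $X$. Generic projections provide models of every smooth projective surface. A {\it complete degeneration} of $Y$ is a family of surfaces in $\PP^3$ over a smooth connected curve, equisingular outside a discrete set, which contains $Y$ in its equisingular part and has as a special fibre a union $\cP=P_1\cup\dots\cup P_m$ of planes in general position. The double curves and the triple points are required to form flat families. The limit $\cD$ of the double curves is a union of some of the lines $L_{ij}=P_i\cap P_j$. If such a family exists, $Y$ is called {\it completely degenerative}.

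These notions are due to V.S.~Kulikov and Vik.S.~Kulikov \cite{KK}. Using Hartshorne's solution of Zeuthen's problem \cite{Ha}, they proved that some surfaces $Y$ are not completely degenerative \cite[Theorem 3]{KK}. Their obstructions lie in the double curve, and so depend on the model. They asked \cite[Problem 1]{KK}: {\it is there a surface $X$ none of whose models is completely degenerative? Is there one all of whose models are?}

The closest other work is that of Calabri, Ciliberto, Flamini and Miranda \cite{CCFM}, \cite{CCFM2}, which continues Zappa's study of degenerations into unions of planes. They proved a multiple point formula and deduced the inequality $K^2\le 8\chi+1-g(C)$, where $C$ is a hyperplane section, for good Zappatic degenerations with $R_3$-, $E_3$-, $E_4$- and $E_5$-points. In a good degeneration the total space is smooth at the general point of each double line. No such condition is imposed on a complete degeneration, in which different lines may be smoothed at different rates.

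Our main result (\S\ref{groups} and \S\ref{examples}) is that the fundamental groups of the normalizations of irreducible completely degenerative surfaces are exactly
$$\{1\},\qquad \ZZ/2,\qquad (\ZZ/2)^2,\qquad \ZZ^2 .$$
In particular, no surface of irregularity at least $2$ has a completely degenerative model. The group $(\ZZ/2)^2$ is realized by a surface of degree $12$ which is double along the edges of three tetrahedra.

In \S\ref{chern} we show that $2K^2+3(g(C)-1)\le15\chi$. For good degenerations this can be read off from the formulae of \cite{CCFM}; we prove it for all complete degenerations and show that the slope $15/2$ is optimal. The answers to the two questions above are therefore yes and no. The other problems of \cite{KK} are treated in \S\ref{remarks}.

The proof starts from the observation that, for a good degeneration, the number appearing in the multiple point formula is Forman's combinatorial Ricci curvature \cite{Fo} of an edge of the dual complex. In \S\ref{local} and \S\ref{top} we find its substitute for arbitrary rates of smoothing. We then use discrete versions of Synge's argument with a shortest closed geodesic \cite{Sy} and of Bochner's identity. The transfer of such arguments to cell complexes goes back to \cite{Fo}.

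\section{Weights and indices of a complete degeneration}\label{local}

\subsection{The graph of smoothed lines}
Let $Y$ be irreducible and completely degenerative, of degree $m\ge3$ (for $m\le 2$ all our statements are obvious). Near the special fibre the family is $Y_t=\{F_t=0\}$, where $t$ runs over a small disc, $F_0=H_1\cdots H_m$ and $P_i=\{H_i=0\}$. Let $\cY$ be its total space. The normalizations $X_t$, $t\neq0$, form a smooth family $\cX^*$ and are diffeomorphic to $X$. Neighbourhoods in $\PP^3$ are always chosen first, and $t$ is then taken sufficiently small. Put $T_{ijk}=P_i\cap P_j\cap P_k$.

Let $G$ be the graph with vertices $1,\dots,m$ in which $ij$ is an edge when $L_{ij}\not\subset\cD$. It is connected, since $Y$ is irreducible \cite[Lemma 2]{KK}. An {\it angle} is a path $i,j,k$ in $G$ whose ends are distinct and not adjacent. As in \cite{KK}, $d$, $\tau_0$ and $\tau_1$ are the numbers of edges, triangles and angles. Filling in all the triangles of $G$, we obtain a simplicial complex $\Delta$ of dimension at most two.

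\subsection{Smoothing along a line}\label{line}
Let $E(x,y,z)$ be holomorphic for $(x,y)$ in a bidisc and $z$ in a domain $\Omega$. Suppose that, after division by a nowhere vanishing function of $z$, it is uniformly close to $xy$. On each slice $z=\mathrm{const}$ (slightly shrunk) $E$ has a single critical point. Call its value $\varphi(z)$ there the {\it critical value} of $E$ along the $z$-axis. By the Morse lemma with parameters, $E=x'y'+\varphi(z)$ in suitable coordinates. If $\varphi(z)\neq0$, the slice of $\{E=0\}$ is an annulus, whose core is the {\it vanishing loop}. We use two immediate facts.
\begin{itemize}
\item[(C1)] If $E$ depends on a parameter, the derivative of $\varphi$ with respect to the parameter is that of $E$, evaluated at the critical point.
\item[(C2)] If $\varphi\not\equiv0$ has a zero in $\Omega$, the vanishing loop is contractible in $\{E=0\}$.
\end{itemize}

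Apply this to $F_t$ along $L_{ij}$, away from the triple points, in homogeneous coordinates $H_i,H_j,z_0,z_1$. The critical value vanishes identically if and only if $L_{ij}\subset\cD$. For an edge $ij$ it has the form
$$t^{w_{ij}}\sigma_{ij}+O(t^{w_{ij}+1}),\qquad w_{ij}\ge1,\quad\sigma_{ij}\not\equiv0 .$$
Solving for the critical point order by order in $t$, we see that $\sigma_{ij}$ is a rational section of $\mathcal O(m)$ on $L_{ij}$ with poles only at the triple points.

At a general point $p\in L_{ij}$ these data have an invariant description, evident from the Morse form. The number $w_{ij}$ is the largest $w$ for which $F_t$ and its differential on $\PP^3$ are both $O(t^w)$ along some holomorphic arc $p(t)$ with $p(0)=p$. Along every such arc $F_t$ has leading term $t^{w}\sigma_{ij}(p)$. Hence $w_{ij}$ and $\sigma_{ij}$ can be computed in any local coordinates depending on $t$, and multiplying $F_t$ by a unit multiplies $\sigma_{ij}$ by its restriction to $t=0$.

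We call $w_{ij}$ the {\it weight} of the edge, and
$$n_{ij}^k=1-\operatorname{ord}_{T_{ijk}}\sigma_{ij}$$
its {\it index} at $k$. Let $\kappa_{ij}$ be the number of zeros of $\sigma_{ij}$ outside the triple points, counted with multiplicity. Since $\sigma_{ij}$ has degree $m$,
\begin{equation}\label{kappa}
\kappa_{ij}=2+\sum_{k\neq i,j}n_{ij}^k\ \ge\ 0 .
\end{equation}

\subsection{Triple points on the limit double curve}
Near $T=T_{ijk}$ we use coordinates in which $F_0=xyz$ and $P_i,P_j,P_k$ are $x=0$, $y=0$, $z=0$.

\begin{lem}\label{split}
If $L_{ik},L_{jk}\subset\cD$, then near $T$ we have $F_t=(z-\zeta(x,y,t))F'_t$, where $\zeta=O(t)$ and $F'_t=xy+O(t)$.
\end{lem}
\begin{proof}
At each point of a small sphere in $P_k$ centred at $T$, the space $\cY$ has a unique branch $z=\zeta(x,y,t)$ with $\zeta=O(t)$. On the two lines this follows from the vanishing of the critical value. These branches glue, and $\zeta$ extends over the ball by Hartogs' theorem. By the identity theorem $F_t$ vanishes on its graph.
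\end{proof}

\begin{lem}\label{nontri}
Let $ij$ be an edge. If $k$ is adjacent to neither $i$ nor $j$, then $n_{ij}^k\le0$. If $k$ is adjacent to exactly one of them, then $n_{ij}^k\le-1$. If the inequality is strict, the vanishing loop of $L_{ij}$ is contractible in $X_t$.
\end{lem}
\begin{proof}
In the first case put $E=F'_t$. In the second let $L_{ik}\subset\cD$. Near $T$ the closure of the union of the double curves is finite of degree one over the $(y,t)$-plane, hence is a graph. So we may assume that it is $x=z=0$. Then $F_t\in(x,z)^2$, and we put $E(\xi,y,z)=z^{-2}F_t(\xi z,y,z)=\xi y+O(t)$.

In both cases the critical value of $E$ is holomorphic at $z=0$. If $\sigma'(z)$ is its leading coefficient in $t$, then $\sigma_{ij}=z\sigma'$ or $z^2\sigma'$ respectively. This gives the inequalities. If $\sigma'(0)=0$, the critical value has a zero near $0$ by Hurwitz's theorem, and (C2) applies. The surface $\{E=0\}$ is normal, so its map to $Y_t$ lifts to $X_t$.
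\end{proof}

\subsection{Triple points outside the limit double curve}\label{triangles}
Let $ijk$ be a triangle. Then $Y_t$ is smooth near $T$. The weights of the sides need not be equal: the family $xyz=t(x+y)$ has weights $1,1,2$ and indices $0,0,2$.

\begin{lem}\label{tri}
Let $w_a$ and $n_a$, $a=1,2,3$, be the weights of the sides of a triangle, in any order, and their indices at the opposite vertices.
\begin{itemize}
\item[(i)] If $n_1\ge1$, then $w_1\ge w_2$ and $w_1\ge w_3$.
\item[(ii)] If $n_1\ge2$, then $w_1\ge w_2+w_3$.
\item[(iii)] $n_1+n_2+n_3\le3$. If equality holds, then all $n_a=1$ and the three sections $\sigma$ have the same value at $T$.
\end{itemize}
\end{lem}
\begin{proof}
Fix $N$ larger than all the weights. The Jacobian ideal of $xyz$ is $(xy,yz,zx)$. So finitely many coordinate changes, each the identity modulo $t$, give
\begin{equation}\label{normal}
F_t=xyz-\varepsilon-f(x)-g(y)-h(z)+O(t^N).
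\end{equation}
Here $\varepsilon$, $f=\sum_{l\ge1}f_lx^l$, $g=\sum_{l\ge1}g_ly^l$ and $h=\sum_{l\ge1}h_lz^l$ depend on $t$ and are divisible by $t$. Let $v$ be the order in $t$. For the $z$-axis write $\varphi_z$ for the critical value, $w_z$ for the weight and $\mu_z=1-n_z$ for the order of $\sigma$ at $T$. Use the same notation for the other axes. By (C1) the remainder $O(t^N)$ can be ignored in computing $w$ and $\mu$.

To compute $\varphi_z$, assume by symmetry that $\alpha=v(g_1)\le v(f_1)$. We claim that $\varphi_z$ has the same leading term as
\begin{equation}\label{lead}
-\varepsilon-h(z)-f(g_1/z).
\end{equation}
This is clear if $\alpha=\infty$ or $f=0$. Otherwise put $\beta=v(f(g_1/z))=\min_l(v(f_l)+l\alpha)$. The critical point satisfies $yz=f'(x)$ and $xz=g'(y)$. Hence $v(x),v(y)\ge\alpha$ and $x=g_1/z+O(t^{\alpha+1})$. It follows that $f(x)=f(g_1/z)+O(t^{\beta+1})$ and $v(y)\ge\beta-\alpha$. Finally,
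$$xyz-g(y)=yg'(y)-g(y)=O(ty^2)=O(t^{\beta+1}),$$
which proves the claim.

The summands of (\ref{lead}) contain different powers of $z$ and cannot cancel. Applying this to all three axes, we find that every weight is at most $v(\varepsilon)$, and that $w_x\le v(f)$, $w_y\le v(g)$, $w_z\le v(h)$. If $\mu_z=0$, then $w_z=v(\varepsilon)$. If $\mu_z=-\nu<0$, then $\nu$ is the largest $l$ minimizing $v(f_l)+l\alpha$, and
\begin{equation}\label{wz}
w_z=v(f_\nu)+\nu\alpha\ge w_x+w_y .
\end{equation}
This proves (i) and (ii).

If $\mu_z=-\nu<0$, then $\mu_x,\mu_y\ge1$ by (i). So the leading term of $\varphi_x$ is that of $-f$, and $v(f_{\mu_x})\le v(f_\nu)$. By the minimizing property of $\nu$ we get
\begin{equation}\label{mu}
\mu_x\ge\nu,\qquad\mu_y\ge1 .
\end{equation}
Thus always $\mu_x+\mu_y+\mu_z\ge0$, with equality only if all three vanish. In that case each $\sigma(T)$ is the leading coefficient of $-\varepsilon$.
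\end{proof}

\section{Expression of the fundamental group in terms of the degeneration}\label{top}

\subsection{The subgroup of vanishing loops}
Let $P_i^\circ$ be the complement in $P_i$ of a thin regular neighbourhood of the lines $L_{ij}$, $j\neq i$. A small displacement embeds it in $X_t$. By Zariski's theorem \cite{Z} on lines in general position, $\pi_1(P_i^\circ)$ is abelian and is generated by the meridians of the lines. Let $A_i$ be its image in the fundamental group of $X_t$ based in $P_i^\circ$, and $\gamma_{ij}\in A_i$ the class of the meridian of $L_{ij}$. We write $A_i$ additively. If $L_{ij}\subset\cD$, then $\gamma_{ij}=0$, since the meridian bounds a disc in a smooth branch of $Y_t$.

For an edge $ij$, remove from $L_{ij}$ small discs around the triple points and the zeros of $\sigma_{ij}$. The part of $X_t$ near the rest of the line is a bundle of annuli, the {\it neck}, which joins $P_i^\circ$ to $P_j^\circ$. Choosing a path across each neck, we obtain a map $G\to X_t$.

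\begin{prop}\label{ext}
Transport across the necks identifies all the $A_i$ with one abelian normal subgroup $A\subset\pi_1(X_t)$, and $\pi_1(X_t)/A\simeq\pi_1(\Delta)$. For an edge $ij$ and any third vertex $k$,
\begin{equation}\label{rel}
\gamma_{ji}=-\gamma_{ij},\qquad\gamma_{jk}=\gamma_{ik}-n_{ij}^k\gamma_{ij}.
\end{equation}
\end{prop}
\begin{proof}
The neck retracts onto each of its two boundary circle bundles. The one in $P_i^\circ$ contains meridians of all the lines of $P_i$. So the image of the fundamental group of the neck is both $A_i$ and $A_j$.

Over a small circle around $T_{ijk}$ the neck is $x'y'=-\varphi(z)/z$, and the right side has winding number $-n_{ij}^k$. Loops in this set are classified by the winding numbers of $(y',z)$. These are $(1,0)$ for $\gamma_{ij}$, $(-1,0)$ for $\gamma_{ji}$, $(0,1)$ for $\gamma_{ik}$ and $(-n^k_{ij},1)$ for $\gamma_{jk}$. This gives (\ref{rel}).

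The preimage $C\subset X_t$ of a general plane consists of spheres with holes lying in the $P_i^\circ$, one annulus for each edge, and discs. By the Lefschetz theorem $\pi_1(C)\to\pi_1(X_t)$ is onto. Hence $A$ is normal and $\pi_1(G)$ maps onto $Q=\pi_1(X_t)/A$.

We show that triangles become trivial in $Q$. Let $\lambda_i$ be the loop in $\cX^*$ traced by a point of $P_i^\circ$ as $t$ goes around $0$. It commutes with $A_i$, and $\pi_1(\cX^*)=\pi_1(X_t)\rtimes\langle\lambda_1\rangle$. At a general point of a smoothed line $L_{ij}$ the total space is $x'y'=t^{w_{ij}}$. There the local fundamental group of $\cX^*$ is generated by $\lambda_i$ and $\gamma_{ij}$, and $\lambda_j\equiv\lambda_i$ modulo $A$. So $\lambda_1$ is central modulo $A$, and $\pi_1(X_t)\to Q$ extends to a homomorphism $\pi_1(\cX^*)\to Q$ killing every $\lambda_i$.

Let $T$ be the triple point of a triangle. The $Q$-covering of $\cX^*$ just obtained is trivial near each point of $\cP\setminus\{T\}$ close to $T$. Hence it extends to a punctured neighbourhood of $T$ in $\cY$. This neighbourhood is simply connected, because the link of any hypersurface germ in $\mathbb C^4$ is simply connected \cite[Theorem 5.2]{Mi}. Modulo $A$, the triangle is represented by a loop in this neighbourhood. So $\pi_1(G)\to Q$ factors through $\pi_1(\Delta)$.

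Conversely, define a map $X_t\to\Delta$. Send $P_i^\circ$, together with the adjoining sheets along $\cD$, to the vertex $i$. Send the part along a smoothed line $L_{ij}$, away from the triple points, to the edge $ij$. By Lemma \ref{split}, the part near $T_{ijk}$ is a disjoint union of pieces indexed by the connected components of the subcomplex spanned by $i,j,k$. These components are contractible, so the map extends over the pieces. It kills $A$, and its composition with $G\to X_t$ is homotopic to the inclusion. Thus $\pi_1(\Delta)\to Q$ is an isomorphism.
\end{proof}

In particular, the groups $A_i$ form a local system on $\Delta$. From (C2), Lemma \ref{nontri} and (\ref{rel}) we get two rules.
\begin{itemize}
\item[(R1)] If $\gamma_{ij}\neq0$, then $\kappa_{ij}=0$, and the inequalities of Lemma \ref{nontri} for the edge $ij$ are equalities.
\item[(R2)] If $i,j,k$ is an angle, then $\gamma_{ij}=\gamma_{jk}$.
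\end{itemize}

\subsection{Vanishing loops of a triangle}

\begin{prop}\label{types}
Let $\gamma_1,\gamma_2,\gamma_3$ be the classes of the cyclically oriented sides of a triangle. If they are not all zero, then, for a suitable numbering of the sides, one of the following holds:
\begin{itemize}
\item[(A)] $n_1=n_2=n_3=1$ and $\gamma_1+\gamma_2+\gamma_3=0$;
\item[(B)] $\gamma_1=-\gamma_2\neq0$, $n_1+n_2=2$, the class $\gamma_3$ is a multiple of $\gamma_2$, and either $n_3=0$ or $\gamma_3=0$.
\end{itemize}
\end{prop}
\begin{proof}
We keep the notation of \S\ref{triangles} and label the classes by the axes. Relation (\ref{rel}) becomes
\begin{equation}\label{S}
S:=\gamma_x+\gamma_y+\gamma_z=\mu_x\gamma_x=\mu_y\gamma_y=\mu_z\gamma_z .
\end{equation}

{\it Case 1: $\mu_x,\mu_y,\mu_z\ge0$.} We claim that $\mu_y>0$ implies $\gamma_y=0$, and likewise for the other axes. Granting this, a nonzero class has $\mu=0$, so $S=0$. Then at least two classes are nonzero, and we obtain (A), or (B) with $\gamma_3=0$.

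Rescale a small polydisc around $T$ to the unit polydisc, and rescale $F_t$ so that still $F_0=xyz$. We may then assume that
$$\varphi_x=ax^{\mu_x}(1+\eta_x),\qquad\varphi_y=by^{\mu_y}(1+\eta_y),\qquad\varphi_z=cz^{\mu_z}(1+\eta_z),$$
where $a,b,c=O(t)$ are nonzero numbers and $|\eta|\le1/10$ when the modulus of the variable lies in $[1/4,1]$. Fix a small $t$. Choose a complex number $\omega$ of modulus $1$ making an angle at most $\pi/2$ with both $a$ and $c$. Put
$$\psi=\omega+2\frac a{|a|}x^{\mu_x}+2\frac c{|c|}z^{\mu_z},\qquad F^s=F_t+s\psi,\qquad0\le s\le|b|/2,$$
where each of the last two terms of $\psi$ is omitted if its exponent is zero.

The critical points lie within $O(t)$ of the axes. So by (C1)
$$\varphi^s_x=\varphi_x+s(\psi(x,0,0)+O(t)),\qquad\varphi_y^s=\varphi_y+s(\omega+O(t)),$$
and similarly for $z$. These functions have no zeros on the unit circles. Indeed, if $\mu_x=0$, the two summands of $\varphi_x^s$ make an angle less than $\pi$. If $\mu_x>0$, then $\varphi_x^s/(ax^{\mu_x})$ has positive real part. The same holds for $z$, and in $\varphi_y^s$ the first summand dominates.

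Hence the surfaces $M^s=\{F^s=0\}$ in the closed polydisc are transversal to its faces. They are also transversal to the intersections of two faces, where the derivative in the third variable is nonzero, and they miss the torus $|x|=|y|=|z|=1$. All this persists for $s$ in a connected complex neighbourhood of the segment. The set of $s$ for which $M^s$ is singular is analytic, by the proper mapping theorem. It does not contain $0$, so it is discrete. By Ehresmann's theorem, for general $s$ near $|b|/2$ there is a diffeomorphism $M^0\simeq M^s$ preserving the vanishing loop in the slice $y=1$.

For such $s$ the function $\varphi_y^s$ has winding number $\mu_y>0$ on $|y|=1$. On $|y|=1/4$ the term $s\omega$ dominates, and the winding number is $0$. So $\varphi_y^s$ has a zero between the circles, and $\gamma_y=0$ by (C2).

{\it Case 2: $\mu_z=-\nu<0$.} As before let $\alpha=v(g_1)\le v(f_1)$. By (\ref{wz}), $w_z\ge2\alpha$, and
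$$F_t=xyz-f(x)-g(y)+O(t^{w_z}).$$
Fix small $\delta,\theta>0$. On the annulus $|t|^{\alpha-\theta}\le|x|\le\delta$ we have
$$x^{-2}F_t(x,x\eta,z)=\eta z+O(|t|^\theta)\qquad(|\eta|,|z|\le\delta).$$
So \S\ref{line} applies over the whole annulus. The function $xyz-g(y)$ of $(y,z)$ has its critical point at $y=0$, with value $0$. By (C1), $\varphi_x=-f(x)+O(t^{w_z})$.

Recall that $\nu$ is the largest $l$ minimizing $v(f_l)+l\alpha$. For small $\theta$, therefore, the term $f_\nu x^\nu$, of size $|t|^{w_z-\nu\theta}$, dominates on the inner circle. So $\varphi_x$ has $\mu_x-\nu$ zeros in the annulus. The same argument with $x$ and $y$ exchanged gives $\varphi_y=-g(y)+O(t^{w_z})$. Here $g_1y$, of size $|t|^{2\alpha-\theta}$, dominates on the inner circle, and $\varphi_y$ has $\mu_y-1$ zeros.

By (C2), either $\mu_y=1$ or $\gamma_y=0$. In both cases (\ref{S}) gives $S=\gamma_y$, that is, $\gamma_z=-\gamma_x$ and $\gamma_y=\mu_x\gamma_x$. Thus $\gamma_x\neq0$, and (C2) gives $\mu_x=\nu$. This is (B).
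\end{proof}

\section{Fundamental groups of completely degenerative surfaces}\label{groups}

\begin{thm}\label{main}
Let $X$ be the normalization of an irreducible completely degenerative surface with ordinary singularities in $\PP^3$. If $\Delta$ is not simply connected, then $\pi_1(X)\simeq\ZZ^2$. If $\Delta$ is simply connected, then $\pi_1(X)$ is trivial, $\ZZ/2$ or $(\ZZ/2)^2$.
\end{thm}

The theorem follows from Propositions \ref{synge}, \ref{bochner} and \ref{rank}.

\subsection{Shortest non-contractible cycles}
In this subsection put $n_e^u=1$ when $u$ is an end of the edge $e$, and put $w_{uu}=0$, $\gamma_{uu}=0$. Then (\ref{rel}) holds for all $k$, and (\ref{kappa}) reads $\kappa_e=\sum_un_e^u$, the sum being over all vertices.

Suppose that $\Delta$ is not simply connected. Call a non-contractible closed edge path {\it extremal} if it has the least total weight and, subject to this, the greatest number of edges. An extremal path $Z$ is a simple cycle with at least four vertices. For a vertex $u$, let $I_u\subset Z$ be the subcomplex spanned by the vertices equal or adjacent to $u$. Any path in $I_u$ from $a$ to $b$ is homotopic in $\Delta$ to the path $a,u,b$. In particular $I_u\neq Z$.

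\begin{lem}\label{arc}
If $I_u$ is not empty, it is a single arc. Exactly two of its edges have index $1$ at $u$, and the others have index $0$. These two edges are consecutive, and replacing their common vertex by $u$ gives an extremal cycle.
\end{lem}
\begin{proof}
Every edge $e$ of $Z$ has $n_e^u\le1$. Otherwise, by Lemma \ref{tri}(ii), we could replace $e$ by two edges without increasing the weight.

Let $ab$ and $a'b'$ be edges of index $1$ lying, in this order, in one component of $I_u$. By Lemma \ref{tri}(i), $w_{au}\le w_{ab}$ and $w_{ub'}\le w_{a'b'}$. Replacing the part of $Z$ from $a$ to $b'$ by $a,u,b'$ would decrease the weight, unless $b=a'$ and $u\neq a,b'$. So these conditions hold, and the replacement gives an extremal cycle. In particular, a component of $I_u$ contains at most two edges of index $1$.

By Lemma \ref{nontri}, the two edges leaving a component have index at most $-1$, and the edges disjoint from $I_u$ have index at most $0$. Thus $\sum_{e\subset Z}n_e^u\le0$ for every $u$. But
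$$\sum_u\sum_{e\subset Z}n_e^u=\sum_{e\subset Z}\kappa_e\ge0 .$$
So all these inequalities are equalities, and each component has the stated form. If there were two components, making both replacements would give an extremal path passing twice through $u$, which is impossible.
\end{proof}

\begin{prop}\label{synge}
If $\Delta$ is not simply connected, then $\pi_1(X)\simeq\ZZ^2$.
\end{prop}
\begin{proof}
Fix an extremal cycle $Z$. Let $I_u\neq\emptyset$ and let $u'$ be adjacent to $u$. Apply Lemma \ref{arc} to $u'$ and to the cycle $Z'$ in which $u$ has been substituted. The arc of $u'$ in $Z'$ contains $u$ and has at least three vertices. So it contains a neighbour of $u$ on $Z'$, and $I_u\cap I_{u'}\neq\emptyset$. Since $G$ is connected, all $I_u$ are non-empty, and adjacent vertices have intersecting arcs.

An edge $uu'$ is homotopic to the path $u,v,u'$ for any vertex $v\in I_u\cap I_{u'}$. A path $v,u,v'$ with $v,v'\in I_u$ is homotopic to a path in $I_u$. Hence $\pi_1(Z)\to\pi_1(\Delta)$ is onto.

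For a simplex $\Sigma$ of $\Delta$, the union $I_\Sigma=\bigcup_{u\in\Sigma}I_u$ is connected. It is not all of $Z$, for otherwise the same two homotopies, used in reverse, would deform $Z$ into $\Sigma$. So $I_\Sigma$ is an arc. By induction on skeleta there is a map $\Delta\to Z$ taking each $\Sigma$ into $I_\Sigma$. Its restriction to $Z$ is homotopic to the identity, because $\Sigma\subset I_\Sigma$ for $\Sigma\subset Z$. Therefore $\pi_1(\Delta)\simeq\ZZ$.

Next we show that $A$ is cyclic. Transport the groups $A_v$ along $Z$, and let $a,b,c$ be consecutive vertices. If $a$ and $c$ are not adjacent, then $\gamma_{ab}=\gamma_{bc}$ by (R2). If they are adjacent, then $n_{ab}^c=n_{bc}^a=0$ by Lemma \ref{arc}, and (\ref{rel}) gives $\gamma_{ab}=\gamma_{ac}=\gamma_{bc}$. So all edges of $Z$ have one class $\gamma$. Let $v\in Z$ and let $u$ be any vertex. Walk along $Z$ from $v$ to a vertex $v'\notin I_u$. By (\ref{rel}), $\gamma_{vu}$ differs from $\gamma_{v'u}=0$ by a multiple of $\gamma$. Thus $A=A_v$ is generated by $\gamma$.

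So $\pi_1(X)$ has a cyclic normal subgroup $A$ with quotient $\ZZ$. Since $X$ is projective, $b_1(X)$ is even. This forces $A$ to be infinite and central.
\end{proof}

\subsection{A Bochner identity}
From now on in this section $\Delta$ is simply connected. Then $\pi_1(X)=A$, and all the $A_i$ are canonically identified.

\begin{prop}\label{bochner}
If $\Delta$ is simply connected, then $2A=0$.
\end{prop}
\begin{proof}
Suppose that $2A\neq0$. Choose an odd function $\rho:A\to\{0,\pm1\}$ vanishing exactly on the elements killed by $2$. Put $r_{ij}=\rho(\gamma_{ij})$, and call an edge {\it strong} if $r_{ij}\neq0$. Since $A_i=A$, every vertex lies on a strong edge.

For a triple $\{i,j,k\}$ put $(r_1,r_2,r_3)=(r_{ij},r_{jk},r_{ki})$ and
$$B_{ijk}=n_1r_1^2+n_2r_2^2+n_3r_3^2+2(r_1r_2+r_2r_3+r_3r_1),$$
where $n_a$ are the corresponding indices and the terms for non-edges are zero. Expanding the squares and using (\ref{kappa}), we obtain
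\begin{equation}\label{B}
\sum_{e}\kappa_er_e^2=\sum_i\Big(\sum_jr_{ij}\Big)^2+\sum_{\{i,j,k\}}B_{ijk}.
\end{equation}
The left side is zero by (R1). By (R1) and (R2), $B_{ijk}=0$ unless $ijk$ is a triangle. It is also zero for a triangle of type (B), and it equals $(r_1+r_2+r_3)^2$ for a triangle of type (A). So every term of (\ref{B}) vanishes. Thus $\sum_jr_{ij}=0$ for all $i$, and in every triangle with a strong side both $+1$ and $-1$ occur among $r_1,r_2,r_3$.

Orient the strong edges so that $i\to j$ when $r_{ij}=1$. Orient the other edges from the smaller vertex to the larger. There is no directed triangle. There is a directed cycle, since every vertex has an outgoing strong edge.

Every angle $u,v,u'$ is a directed path. If its edges are strong, this is (R2). Otherwise take a strong edge $wv$. By (R2), $w$ is adjacent to $u$ and $u'$, and the triangles $wuv$, $wu'v$ give $r_{wu}=r_{wv}=r_{wu'}$. This contradicts (R2) for the angle $u,w,u'$. Consequently any two out-neighbours of a vertex are adjacent, and so are any two in-neighbours; that is, $G$ is a local tournament in the sense of \cite{BJ}.

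Fix a vertex $o$ on a directed cycle. Let $U^+$ be the set of its out-neighbours, and let $U^-$ consist of $o$ and its in-neighbours. For an edge $a\to b$ put $\xi(ab)=1$ if $a\in U^-$ and $b\in U^+$, and $\xi(ab)=0$ otherwise. Consider a triangle $a\to b\to c$, $a\to c$.

If $\xi(ac)=1$, then $b$ is equal or adjacent to $o$, and exactly one of $\xi(ab),\xi(bc)$ is $1$. If $\xi(ab)=1$, then $c$ is adjacent to $o$; as there are no directed triangles, $c\in U^+$ and $\xi(ac)=1$. In the same way $\xi(bc)=1$ implies $a\in U^-$ and $\xi(ac)=1$.

So $\xi$ is an integral cocycle on $\Delta$. It is positive on the directed cycle through $o$, which contradicts $\pi_1(\Delta)=1$.
\end{proof}

\subsection{The rank of the $2$-torsion}

\begin{prop}\label{rank}
If $\Delta$ is simply connected, then $\dim_{\mathbb F_2}A\le2$.
\end{prop}
\begin{proof}
Assume that $\dim A\ge2$. Then at every vertex there are edges with two different nonzero classes. By Proposition \ref{types}, the classes of the sides of a triangle either have sum zero or are all equal.

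Suppose that all sides of a triangle $vuu'$ have class $\alpha\neq0$. Take an edge $vw$ of class $\beta\neq0,\alpha$. By (R2), $w$ is adjacent to $u$ and $u'$, and $\gamma_{wu}=\gamma_{wu'}=\alpha+\beta$. The triangle $wuu'$ is then of neither kind. So $\gamma$ is a cocycle, and $\gamma_{ij}=c_i+c_j$ on all edges for some elements $c_i\in A$, which we call colours.

By (R2), vertices at distance $2$ have the same colour. Suppose that $i,j,k,l$ is a shortest path between vertices at distance $3$. Then $c_i=c_k$ and $c_j=c_l$. A neighbour of $j$ whose colour differs from $c_i$ and $c_j$ is adjacent to $i$ and $k$, and hence to $l$. This is a contradiction. So vertices of different colours are always adjacent.

Let $V_1,\dots,V_p$ be the colour classes, so that $p\ge\dim A+1\ge3$. Let $\delta_a|V_a|/2$ be the number of non-adjacent pairs in $V_a$; then $\delta_a<|V_a|$. Let $i\in V_a$ and $j\in V_b$, where $a\neq b$. If $k$ has a third colour, the triangle $ijk$ is of type (A), and $n_{ij}^k=1$. For $i'\in V_a\setminus\{i\}$, the sum $n_{ij}^{i'}+n_{i'j}^i$ is $2$ if $ii'$ is an edge, by Proposition \ref{types}. Otherwise it is $-2$, by (R1). Summing the equalities $\kappa_{ij}=0$ over $V_a\times V_b$, we get
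$$m=2\delta_a+2\delta_b .$$
Since $p\ge3$, all $\delta_a$ equal $m/4$. Hence $|V_a|>m/4$ for all $a$, so $p=3$ and $\dim A=2$.
\end{proof}

\section{Existence of surfaces with the four fundamental groups}\label{examples}

\subsection{Smoothing with a fixed double curve}
Divide the planes of $\cP$ into at least two classes. Let $\cD$ be the union of the lines $L_{ij}$ with $i,j$ in the same class, so that $G$ is complete multipartite.

\begin{lem}\label{smooth}
Let $q$ be a form of degree $m$ vanishing to order at least two along the lines of $\cD$. Suppose that on each of the other lines $L_{ij}$ it has zeros of order exactly two at the triple points lying on $\cD$, no zeros at the other triple points, and only simple zeros elsewhere. Then $H_1\cdots H_m+tq=0$, for small $t$, is a complete degeneration of irreducible surfaces with ordinary singularities and double curve $\cD$.
\end{lem}
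\begin{proof}
It suffices to examine a fixed neighbourhood of each singular point of $\cP$. Outside $\cD$ the equation can be reduced to $xy+t$, $xy+tz$ or $xyz+t$, so $Y_t$ is smooth there. Along $\cD$, away from the triple points, the transversal quadratic part is non-degenerate and the critical value is zero. So $Y_t$ has normal crossings there.

A triple point on $\cD$ lies on three lines of $\cD$ or on one. In the first case the proof of Lemma \ref{split} splits off three smooth transversal branches. In the second case $q=ax^2+bxz+cz^2$ with units $a,c$. In the coordinates $\sqrt a\,x$, $(y+tb)/\sqrt{ac}$, $\sqrt c\,z$ the equation becomes $tx^2+xyz+tz^2=0$. This surface is singular only along $x=z=0$, with pinch points at $y=\pm2t$.

Finally, $Y_t$ is irreducible because $G$ is connected.
\end{proof}

\subsection{Planes osculating a twisted cubic}\label{cubic}
Identify $\PP^3$ with the space of unordered triples $\{s_1,s_2,s_3\}$ of points of $\PP^1$. Forms of degree $e$ are then symmetric polynomials of degree at most $e$ in each $s_i$. The planes $P_a=\{\prod_i(s_i-a)=0\}$, for distinct $a\in\mathbb C$, are in general position.

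Let $\ell,p\ge2$ be integers with $\ell p\ge4\ell-4$, and let $b_1,\dots,b_p$ be distinct nonzero numbers. As the $c$-th class take the $\ell$ planes $P_a$ with $a^\ell=b_c$. Put
$$\Theta_c=\prod_{i=1}^3(s_i^\ell-b_c),\qquad W=\prod_{i<j}\frac{s_i^\ell-s_j^\ell}{s_i-s_j}.$$
Then $\Theta_c=0$ is the union of the planes of the $c$-th class, and $W$ is a form of degree $2\ell-2$ vanishing on $\cD$. If $a,a'$ belong to different classes, then on the line $\{a,a',s\}$ the form $W$ is a nonzero constant times
$$\frac{s^\ell-a^\ell}{s-a}\cdot\frac{s^\ell-a'^\ell}{s-a'}.$$
Its zeros are simple, and they are exactly the triple points of this line which lie on $\cD$.

So Lemma \ref{smooth} applies to $q=RW^2$, where $R$ is a general form of degree $\ell p-4\ell+4$. We obtain completely degenerative surfaces
\begin{equation}\label{Y}
Y_{\ell,p}:\qquad\Theta_1\cdots\Theta_p+tRW^2=0
\end{equation}
of degree $\ell p$. Denote their normalizations by $X_{\ell,p}$.

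\begin{thm}\label{real}
Each of the groups $\{1\}$, $\ZZ/2$, $(\ZZ/2)^2$, $\ZZ^2$ is the fundamental group of the normalization of an irreducible completely degenerative surface.
\end{thm}
\begin{proof}
Smooth surfaces in $\PP^3$ give the trivial group. For $Y_{2,2}$ the complex $\Delta$ is a circle, so $\pi_1(X_{2,2})\simeq\ZZ^2$.

Next take six general planes, the classes $\{1,2,3,4\},\{5\},\{6\}$, and $q=\sum_{a=1}^4(H_1H_2H_3H_4/H_a)^2$. Lemma \ref{smooth} gives a sextic with ordinary singularities along the edges of a tetrahedron. Its normalization is an Enriques surface (see \cite{GH}, \cite{Dol}), with fundamental group $\ZZ/2$.

Finally consider $Y_{4,3}$, for which $R$ is a constant. The surface contains no smoothed line $L_{ij}$, so the divisors of $\Theta_1,\Theta_2,\Theta_3$ on $X_{4,3}$ have pairwise no common components. By (\ref{Y}) their sum is twice a divisor, hence so is each of them. If $H$ is a general linear form, then $\sqrt{\Theta_1/H^4}$ and $\sqrt{\Theta_2/H^4}$ define unramified double coverings, and so a homomorphism $\pi_1(X_{4,3})\to(\ZZ/2)^2$.

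Let $i$ be in the third class. The homomorphism sends $\gamma_{ij}$ to $(1,0)$ for $j$ in the first class, and to $(0,1)$ for $j$ in the second. So it is onto. The complex $\Delta$ is the join of three four-point sets and is simply connected. By Theorem \ref{main}, $\pi_1(X_{4,3})\simeq(\ZZ/2)^2$.
\end{proof}

\section{Chern numbers and absolute non-degeneracy}\label{chern}

\subsection{The optimal slope}

\begin{thm}\label{slope}
Let $X$ be the normalization of an irreducible completely degenerative surface, and $C\subset X$ the preimage of a general plane. Then
\begin{equation}\label{ineq}
2K_X^2+3(g(C)-1)\le15\chi(\mathcal O_X).
\end{equation}
Equality holds for $X_{4,3}$. For the surfaces $X_{\ell,4}$ the ratio $K^2/\chi$ tends to $15/2$ as $\ell\to\infty$.
\end{thm}
\begin{proof}
The formulae for $K_X^2$ and $e(X)$ in \cite[\S1.4]{KK}, together with Noether's formula, give
$$K_X^2=9m-10d+6\tau_0+\tau_1,\qquad\chi(\mathcal O_X)=m-d+\tau_0 .$$
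Also $g(C)-1=d-m$. Hence the right side of (\ref{ineq}) exceeds the left by $2d+3\tau_0-2\tau_1$. Summing (\ref{kappa}) over the edges and using Lemmas \ref{nontri} and \ref{tri}(iii), we get
\begin{equation}\label{sum}
0\le\sum_e\kappa_e\le2d+3\tau_0-2\tau_1 .
\end{equation}
For $X_{4,3}$ we have $d=48$, $\tau_0=64$, $\tau_1=144$, so $K^2=156$, $\chi=28$, $g(C)=37$. For $X_{\ell,4}$ we have $d=6\ell^2$, $\tau_0=4\ell^3$, $\tau_1=6\ell^2(\ell-1)$. So $K^2=30\ell^3-66\ell^2+36\ell$ and $\chi=4\ell^3-6\ell^2+4\ell$.
\end{proof}

\subsection{Surfaces without completely degenerative models}
The following corollary settles both parts of \cite[Problem 1]{KK}.

\begin{cor}
{\rm(i)} If $\pi_1(X)$ is not one of the four groups of Theorem {\rm\ref{real}}, then no smooth projective surface birational to $X$ has a completely degenerative model. This applies to all surfaces of irregularity at least $2$, to bielliptic surfaces and to compact ball quotients.

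{\rm(ii)} A $K3$ surface without ample classes of self-intersection at most $20$ has no completely degenerative model.

{\rm(iii)} Every smooth projective surface has a model which is not completely degenerative.
\end{cor}
\begin{proof}
Part (i) follows from Theorem \ref{main} and the birational invariance of $\pi_1$. For a $K3$ surface, (\ref{ineq}) gives $C^2=2g(C)-2\le20$. For (iii), take a generic projection of the embedding given by a high multiple of an ample class. Then $g(C)$ is too large for (\ref{ineq}).
\end{proof}

\section{Concluding remarks}\label{remarks}

\subsection{Adjacency}\label{adj}
Problem 2 of \cite{KK} asks whether, for a completely degenerative $Y$, every arrangement of $\deg Y$ planes in general position is a limit of surfaces of the same type as $Y$. {\it The answer is negative for $Y_{4,3}$}, whose double curve consists of $18$ lines with $12$ triple points.

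Let $\cP$ be the limit of a one-parameter family of surfaces of this type. The results of \S\ref{local} apply, since their proofs did not use flatness of the double curves. No point lies on exactly two lines of $\cD$. Otherwise, by Lemma \ref{split}, the two corresponding double lines of $Y_t$ would cross on one smooth branch, at a point lying on no third double line. So the complement of $G$ is a disjoint union of complete graphs, with $12$ vertices, $18$ edges and $12$ triangles. The only possibility is three classes of four planes.

Then equality holds throughout (\ref{sum}). Let $\Phi_i$ be the product of the three forms $H_{i'}$ with $i'\neq i$ in the class of $i$. We get $\sigma_{ij}=c_{ij}\Phi_i^2\Phi_j^2$ with nonzero constants $c_{ij}$. Fix $i$ in the first class. By Lemma \ref{tri}(iii), for $j$ in the second class and $k$ in the third,
$$M_{jk}:=(\Phi_j/\Phi_k)^2(T_{ijk})=c_{ik}/c_{ij}.$$
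Hence $M_{jk}M_{j'k'}/(M_{jk'}M_{j'k})=1$. Let $H$ be the equation of a plane of the second class other than $P_j,P_{j'}$. The last expression depends on $H$ only through the square of
$$\frac{H(T_{ijk})H(T_{ij'k'})}{H(T_{ijk'})H(T_{ij'k})},$$
which is not constant in $H$. So a general arrangement of $12$ planes is not such a limit.

\subsection{Symplectic smoothings}
Take $12$ general planes in three classes of four. By \S\ref{adj}, $\cP$ cannot be smoothed outside $\cD$ algebraically. However, it is the limit of a smooth family of symplectic varieties with ordinary singularities, in the sense of \cite[\S9.4]{KK}, with double curve $\cD$. With this meaning of symplectic smoothing, {\it the answer to {\rm\cite[Problem 4]{KK}} is affirmative}.

To see this, choose a $C^\infty$ section $q$ of $\mathcal O(12)$ as follows. Near the triple points it is holomorphic and satisfies the conditions of Lemma \ref{smooth}. Near each line $x=z=0$ of $\cD$ it is a smooth combination of $x^2,xz,z^2$. It has no further zeros on the other lines $L_{ij}$; this is possible because the six double zeros account for the degree $12$.

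Put $F_t=F_0+tq$. Near the triple points the proof of Lemma \ref{smooth} applies. Along the rest of $\cD$, the zero set consists of two transversal sheets through the line, which are $C^1$-close to the planes. At its remaining points $|\bar\partial F_t|=O(t)$ and $|\partial F_t|\ge\mathrm{const}\cdot|t|^{1/2}$. So there it is smooth and symplectic, by Donaldson's criterion $|\bar\partial F|<|\partial F|$ \cite{Don}.

\subsection{Non-uniqueness of complete degenerations}
Let $H_1,\dots,H_5$ define planes in general position, and let $Q$ be a general quadratic form. Put
$$Q_1=H_1H_5+tH_2H_3,\qquad Q_2=H_1H_4+t^2Q,$$
$$K=(H_4Q_1-H_5Q_2)/t=H_2H_3H_4-tH_5Q .$$
For general $t$ the curve $Q_1=Q_2=0$ is a smooth elliptic quartic. Its flat limit lies in the scheme defined by $H_1H_5$, $H_1H_4$ and $H_2H_3H_4$. This scheme is the reduced quartic $\cD=L_{12}\cup L_{13}\cup L_{14}\cup L_{45}$, so the limit equals $\cD$.

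For general linear forms $l_1,l_2,l_3$ and general $t$, the quintic
$$KQ_1+t(l_1Q_1^2+l_2Q_1Q_2+l_3Q_2^2)=0$$
has ordinary singularities along the elliptic quartic \cite[Proposition 7]{KK}. At $t=0$ it becomes $H_1\cdots H_5=0$. By the proof of \cite[Theorem 4]{KK}, the same quintic has a second complete degeneration, in which the graph of the limit double curve is a cycle of length four. Hence {\it the answer to {\rm\cite[Problem 3]{KK}} is negative}.

The curve $\cD$ above has type $\Gamma^{4,0}_{3,1,1}$. So Theorem 5 of \cite{KK}, which asserts that such a curve is never a limit double curve, does not hold as stated. Its proof assumes that the coefficients of $Q_1^2$, $Q_1Q_2$, $Q_2^2$ stay regular at $t=0$, whereas here they have poles. The results of \cite{KK} used in this article do not depend on that theorem.

\subsection{An open question}
Theorems \ref{main} and \ref{real} determine the possible fundamental groups, but they do not give a criterion for an individual surface.

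\begin{problem}
Which simply connected smooth projective surfaces have a completely degenerative model?
\end{problem}

\end{document}
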